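\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathscr D_{\M}}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Rough singular integrals and velocity averaging]
{A short proof of the weak type $(1,1)$ estimate\\ for noncommutative rough singular integrals}
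\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that operator-valued rough singular integrals with mean-zero $L\log L$ kernels are of weak type $(1,1)$, a recent theorem of Cao, Li and Wu and of Hong, Wang, Wang and Xu. The contribution of a narrow sector of the kernel to the bad part solves a transport equation, and the required decay follows by velocity averaging. Working in $L_{4/3}$ instead of $L_2$ lets us treat the diagonal and off-diagonal terms together by the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous singular integral is called rough when its kernel has no regularity in the angular variable. Such a kernel need not satisfy H\"ormander's condition, so the behaviour of the operator on $L_1$ has to be studied by other means. Let $d\geq2$, and let $\Omega\in L_1(S^{d-1})$ be a complex-valued function with
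\begin{equation}\label{eq:meanzero}
\int_{S^{d-1}}\Omega(\theta)\dd\sigma(\theta)=0.
\end{equation}
The operator in question is
\begin{equation}\label{eq:T}
T_\Omega f(x)=\pv\int_{\R^d}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\dd y.
\end{equation}
Its $L_p$ theory for $1<p<\infty$ goes back to Calder\'on and Zygmund \cite{CZ}.

The first results at $p=1$ were obtained in the plane, by Christ and Rubio de Francia \cite{CR} and by Hofmann \cite{Hof}. Seeger \cite{See} proved the weak type $(1,1)$ bound in every dimension for $\Omega\in L(\log^+L)(S^{d-1})$, and Tao \cite{Tao} treated homogeneous groups. Seeger cuts the kernel into narrow sectors and splits each of them with a directional Fourier multiplier. One part of this microlocal decomposition is estimated in $L_2$ by a $TT^*$ argument, and the other in $L_1$ by repeated integration by parts.

For operator-valued functions, Parcet \cite{Par} built a Calder\'on--Zygmund decomposition on the projections of Cuculescu \cite{Cuc}. Its off-diagonal terms have no classical counterpart and are the main difficulty of the theory. Cadilhac, Conde-Alonso and Parcet \cite{CCP} found a more economical decomposition with a bounded good part; see also \cite{HLX}. Lai studied rough maximal averages in \cite{Lai24}, and in \cite{Lai26} he proved the weak type bound for $T_\Omega$ when $\Omega\in L(\log^+L)^{5/2}$. The class $L\log L$ was reached by Cao, Li and Wu \cite{CLW} and by Hong, Wang, Wang and Xu \cite{HWWX}.

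Our aim is a simpler proof of this last result, in the quantitative form of \cite[Theorem~1.1]{CLW}. Write
\begin{equation}\label{eq:COmega}
C_{\Omega,1}=\int_{S^{d-1}}|\Omega|\Bigl(1+\log^+\frac{|\Omega|}{\|\Omega\|_1}\Bigr)\dd\sigma,
\qquad C_{0,1}=0.
\end{equation}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and equip $\A=L_\infty(\R^d)\,\overline\otimes\,\M$ with the trace $\varphi=\int\dd x\otimes\tau$. Formula \eqref{eq:T} defines $T_\Omega$ on $\core=C_c^\infty(\R^d)\otimes(\M\cap L_1(\M))$.

\begin{theorem}\label{thm:main}
If $\Omega\in L(\log^+L)(S^{d-1})$ and \eqref{eq:meanzero} holds, then $T_\Omega$ has a unique bounded linear extension from $L_1(\A)$ to $L_{1,\infty}(\A)$, and
\begin{equation}\label{eq:main}
\|T_\Omega f\|_{L_{1,\infty}(\A)}\leq C_d\,C_{\Omega,1}\|f\|_{L_1(\A)}
\end{equation}
with a constant $C_d$ depending only on $d$.
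\end{theorem}

\begin{remark}
No scalar result on rough kernels is used, so the case $\M=\mathbb C$ is also a proof of Seeger's theorem. The argument covers the nonhomogeneous kernels of \cite{See,CLW,HWWX} as well; see Section~\ref{sec:nonhom}.
\end{remark}

The proofs in \cite{CLW,HWWX,Lai26} have a common plan. The off-diagonal part of $f$ is expanded in Parcet's two doubly indexed families of blocks, and the kernel is split microlocally. The resulting terms need three different methods: Seeger's $L_1$ multiplier estimate, a $TT^*$ argument with separate bounds for nearby and distant scales, and Littlewood--Paley almost orthogonality. We replace all of this by one estimate, Lemma~\ref{lem:decay}, which applies directly to the decomposition of \cite{CCP}. It rests on two observations.

First, an $L_2$ bound for the bad part is not needed; a bound in $L_{4/3}$ serves equally well. After pairing with a test function in $L_4$, the Cauchy--Schwarz inequality separates the stopping projections from $f$. What remains is a sum of averages of projections. The outcome is a size estimate that holds for arbitrary scalar kernels adapted to tubes and makes no distinction between diagonal and off-diagonal terms.

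Second, the decay follows from this size estimate. Restrict the kernel to a sector of aperture $\eps=2^{-s}$ about a direction $v$, and let it act on bad pieces whose scale is $\eps$ times its own. The sum $F_v$ over all scales satisfies
\[
v\cdot\nabla F_v=\eps\,\dv G_v,
\]
where $G_v$ obeys the same size estimate as $F_v$. Averaging over $v$ therefore gains a power of $\eps$. This step uses Plancherel's theorem and the boundedness of the Hilbert transform on $L_8(\A)$.

Several ingredients are borrowed. The decomposition of $f$, and the idea of applying the Cauchy--Schwarz inequality to its off-diagonal terms, come from \cite{CCP}. The sectors and the splitting of $\Omega$ by size come from \cite{See}, whose frequency count is the counterpart of \eqref{eq:gain} below. The short Lemma~\ref{lem:near} is a form of \cite[Lemma~3.2]{CLW} and \cite[Lemma~2.2(ii)]{HWWX}, and we reprove it by their argument. Velocity averaging is a standard tool of kinetic theory \cite{GLPS,DLM}. The case of a full derivative on the right-hand side, which is the one we meet, is due to Perthame and Souganidis \cite{PS}. We prove the version that we need.

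Section~\ref{sec:pre} collects standard material. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from two lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:nonhom}, on nonhomogeneous kernels, is not needed for Theorem~\ref{thm:main}. The implicit constants in $\lesssim$ and $\approx$ depend only on $d$.

\section{Preliminaries}\label{sec:pre}

\subsection{Noncommutative integration}

For $1\leq p<\infty$ we identify $L_p(\A)$ with $L_p(\R^d;L_p(\M))$ and denote its norm by $\|\cdot\|_p$. We write
\[
\langle h,w\rangle=\varphi(w^*h),\qquad
d_t(h)=\varphi\bigl(\one_{(t,\infty)}(|h|)\bigr),\qquad
\|h\|_{1,\infty}=\sup_{t>0}t\,d_t(h).
\]
We use freely the inequalities of H\"older, Young and Chebyshev, and Plancherel's theorem for functions with values in the Hilbert space $L_2(\M)$. Recall that $d_{s+t}(h+h')\leq d_s(h)+d_t(h')$, and that $d_t(h)\leq\varphi(e)$ if $e$ is a projection with $h=eh$ or $h=he$; see \cite{FK,PX}.

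The following bound for Riesz transforms is classical.

\begin{lemma}\label{lem:riesz}
Let $\rho$ be the square root of a positive definite quadratic form on $\R^d$, and let $\ell$ be a real linear form with $|\ell|\leq\rho$. The Fourier multiplier $R$ with symbol $\ell/\rho$ satisfies $\|Rw\|_8\leq6\|w\|_8$ for $w\in L_2(\A)\cap L_8(\A)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert transform in a direction $\omega\neq0$, with symbol $-i\sgn(\omega\cdot\xi)$, and let $c_p$ be its norm on $L_p(\A)$. We recall Cotlar's argument \cite{Cot}. For $w\in\core$ and $z=\mathcal Hw$, his scalar identity extends by bilinearity to
\[
z^*z=w^*w+\mathcal H(w^*z+z^*w).
\]
Hence $\|z\|_{2p}^2\leq\|w\|_{2p}^2+2c_p\|w\|_{2p}\|z\|_{2p}$, which gives $c_{2p}\leq c_p+(1+c_p^2)^{1/2}$. Since $c_2=1$, we get $c_8<6$.

Now write $\rho(\xi)=|S\xi|$ and $\ell(\xi)=a\cdot S\xi$, with $S$ invertible and $|a|\leq1$. By rotation invariance,
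\[
\frac{\ell(\xi)}{\rho(\xi)}
=\Bigl(\int_{S^{d-1}}|\theta_1|\dd\sigma\Bigr)^{-1}
\int_{S^{d-1}}(a\cdot\theta)\sgn(\theta\cdot S\xi)\dd\sigma(\theta).
\]
Thus $R$ is an integral of directional Hilbert transforms against a complex measure of total variation $|a|\leq1$.
\end{proof}

\subsection{Dyadic kernels}

Both sides of \eqref{eq:main} are homogeneous in $\Omega$, so we assume that $C_{\Omega,1}=1$. Then $\|\Omega\|_1\leq1$, and consequently
\begin{equation}\label{eq:normal}
\int_{S^{d-1}}|\Omega|(1+\log^+|\Omega|)\dd\sigma\leq1.
\end{equation}
Take $\beta\in C_c^\infty((1/2,2))$ with $0\leq\beta\leq1$ and $\sum_{j\in\Z}\beta(2^jr)=1$ for $r>0$. In polar coordinates, put
\[
K_j(r\theta)=\beta(2^jr)\,\Omega(\theta)\,r^{-d}.
\]
Note that $K_j$ lives at distance about $2^{-j}$ from the origin.

\begin{lemma}\label{lem:L2}
For every $h\in L_2(\A)$, the sums $\sum_{|j|\leq n}K_j*h$ converge in $L_2(\A)$ as $n\to\infty$. The limit equals $T_\Omega h$ if $h\in\core$. Denoting it by $T_\Omega h$ in general, we have $\|T_\Omega h\|_2\lesssim\|h\|_2$.
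\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_0^\infty\beta(r)e^{-irt}\dd r/r$, a Schwartz function. By \eqref{eq:meanzero},
\[
\widehat{K_j}(\xi)=\int_{S^{d-1}}\Omega(\theta)
\bigl[\Phi(2^{-j}\theta\cdot\xi)-\Phi(0)\one_{\{|\xi|\leq2^j\}}\bigr]\dd\sigma(\theta).
\]
The bracket is $O(2^{-j}|\xi|)$ if $|\xi|\leq2^j$, and $O(\min\{1,2^j|\theta\cdot\xi|^{-1}\})$ otherwise. Therefore, for $\xi\neq0$,
\[
\sum_j|\widehat{K_j}(\xi)|
\lesssim\int_{S^{d-1}}|\Omega(\theta)|\Bigl(1+\log\frac{|\xi|}{|\theta\cdot\xi|}\Bigr)\dd\sigma(\theta)\lesssim1.
\]
The last step uses \eqref{eq:normal} and the inequality $xy\leq2x\log^+x+ye^{y/2}$ for $x,y\geq0$. The convergence and the bound follow from Plancherel's theorem. For $h\in\core$, condition \eqref{eq:meanzero} allows us to replace $h(x-y)$ by $h(x-y)-h(x)\one_{\{|y|\leq1\}}$ in both the smooth and the sharp truncations. Both then converge pointwise to the same absolutely convergent integral.
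\end{proof}

\subsection{A decomposition of the kernels}

We say that a family $(L_j)_{j\in\Z}$ of Borel functions on $\R^d$ has \emph{size} $B$ if each $L_j$ vanishes outside $\{2^{-j-1}\leq|x|\leq2^{-j+1}\}$, is $C^1$ along every ray from the origin, and satisfies
\[
|L_j|+2^{-j}|\partial_rL_j|\leq B\,2^{jd}.
\]
Take $\Omega$ to be Borel and finite everywhere. Let $E_1=\{|\Omega|\leq2^{1/12}\}$ and $E_s=\{2^{(s-1)/12}<|\Omega|\leq2^{s/12}\}$ for $s\geq2$, and put $K_{j,s}(r\theta)=K_j(r\theta)\one_{E_s}(\theta)$. Since $s\lesssim1+\log^+|\Omega|$ on $E_s$, \eqref{eq:normal} gives
\begin{equation}\label{eq:kernels}
K_j=\sum_{s\geq1}K_{j,s},\qquad
\sum_{s\geq1}s\sup_j\|K_{j,s}\|_1\lesssim1,\qquad
(K_{j,s})_j\text{ has size}\lesssim2^{s/12}.
\end{equation}

\subsection{Noncommutative Calder\'on--Zygmund decomposition}

Let $\Q_k$ be the set of dyadic cubes of side $2^{-k}$. Let $\A_k\subset\A$ consist of the functions that are constant on these cubes, let $\E_k$ be the operator of averaging over them, and write $f_k=\E_kf$. We decompose functions of the form
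\begin{equation}\label{eq:step}
f=\sum_{Q\in\Q_M}f_Q\one_Q,\qquad 0\leq f_Q\in\M\cap L_1(\M),
\end{equation}
where $M\in\Z$ and the sum is finite.

Choose $k_0\leq M$ so that $f_k\leq1$ for all $k\leq k_0$. Cuculescu's projections are given by $q_k=1$ and $p_k=0$ for $k\leq k_0$, and by
\[
p_k=\one_{(1,\infty)}(q_{k-1}f_kq_{k-1}),\qquad q_k=q_{k-1}-p_k\qquad(k>k_0).
\]
They belong to $\A_k$. Since $f_k=f_M$ for $k\geq M$, we have $p_k=0$ for $k>M$. With $q=q_M$, the $p_k$ are mutually orthogonal and add up to $1-q$. The definition and the inequality $f_k\leq2^df_{k-1}$ give
\begin{equation}\label{eq:cuc}
p_kf_kq_k=0,\qquad q_kf_kq_k\leq1,\qquad q_{k-1}f_kq_{k-1}\leq2^d.
\end{equation}
Moreover $p_k\leq p_kf_kp_k$, so
\begin{equation}\label{eq:mass}
\varphi(p_k)\leq\varphi(p_kf),\qquad
\varphi(1-q)\leq\sum_k\varphi(p_kf)\leq\|f\|_1.
\end{equation}
Write $p_k=\sum_{Q\in\Q_k}\pi_Q\one_Q$. Following \cite{CCP}, define
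\begin{gather*}
g=qfq+\sum_kp_kf_kp_k,\qquad
b_k=q_{k-1}fq_{k-1}-q_kfq_k-p_kf_kp_k,\\
b=\sum_kb_k,\qquad
\zeta=1-\bigvee_k\bigvee_{Q\in\Q_k}\pi_Q\one_{5Q}.
\end{gather*}
Only finitely many $b_k$ and $\pi_Q$ are nonzero.

\begin{lemma}\label{lem:cz}
These objects have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $f=g+b$ and $\|g\|_2^2\leq2^d\|f\|_1$.
\item $b_k=p_k(f-f_k)q_{k-1}+q_k(f-f_k)p_k$.
\item $\varphi(1-\zeta)\leq5^d\|f\|_1$, and $\zeta(K_j*b_k)\zeta=0$ for $k\leq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (i) follows by telescoping. The summands of $g$ have orthogonal supports and $qfq=q_Mf_Mq_M$, so $0\leq g\leq2^d$ by \eqref{eq:cuc}. Also $\varphi(g)=\varphi(f)$, which proves (i). For (ii), substitute $q_{k-1}=p_k+q_k$ and use $p_kf_kq_k=q_kf_kp_k=0$.

For (iii), we have $\varphi(1-\zeta)\leq\sum_Q5^d|Q|\tau(\pi_Q)=5^d\varphi(1-q)$. Suppose that $y\in Q\in\Q_k$, $k\leq j$ and $K_j(x-y)\neq0$. Then $x\in5Q$, so $\zeta(x)\pi_Q=0$, and (ii) shows that $\zeta(x)b_k(y)\zeta(x)=0$.
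\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We now deduce Theorem~\ref{thm:main} from two lemmas, whose proofs are postponed to Section~\ref{sec:lemmas}. The main task is to show that every $f$ as in \eqref{eq:step} satisfies
\begin{equation}\label{eq:goal}
d_4(T_\Omega f)\lesssim\|f\|_1.
\end{equation}
Since $T_\Omega b=\zeta(T_\Omega b)\zeta+(1-\zeta)T_\Omega b+\zeta(T_\Omega b)(1-\zeta)$, we have
\begin{equation}\label{eq:split}
d_4(T_\Omega f)\leq d_1(T_\Omega g)+d_1\bigl(\zeta(T_\Omega b)\zeta\bigr)+2\varphi(1-\zeta).
\end{equation}
The last term is bounded in Lemma~\ref{lem:cz}(iii).

\subsection{The good function}

By Lemmas~\ref{lem:L2} and~\ref{lem:cz}(i),
\[
d_1(T_\Omega g)\leq\|T_\Omega g\|_2^2\lesssim\|g\|_2^2\lesssim\|f\|_1.
\]

\subsection{The bad function}

Let $w\in L_1(\A)$ satisfy $w=\zeta w\zeta$ and $\|w\|_\infty\leq1$. We claim that
\begin{equation}\label{eq:claim}
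|\langle T_\Omega b,w\rangle|\lesssim\|f\|_1+\|f\|_1^{3/4}\|w\|_1^{1/4}.
\end{equation}
By Lemma~\ref{lem:L2}, it is enough to prove this bound for $\sum_{j\in I}\langle K_j*b,w\rangle$, uniformly over finite sets $I\subset\Z$. By Lemma~\ref{lem:cz}(iii), only the $b_k$ with $k>j$ contribute to the $j$th term. For the piece $K_{j,s}$ of the kernel we cut the sum over $k$ at $k=j+s$, and rearrange its first $s$ terms as follows.

\begin{lemma}\label{lem:near}
For $j\in\Z$ and $s\geq1$, put $Y_{j,s}=(q_j-q_{j+s})(f-f_{j+s})q_{j+s}$. Then
\[
\sum_{j<k\leq j+s}b_k=D_{j,s}+Y_{j,s}+Y_{j,s}^*,
\qquad\text{where}\quad
\sum_{j\in\Z}\|D_{j,s}\|_1\leq4s\|f\|_1.
\]
\end{lemma}

Thus
\begin{equation}\label{eq:three}
\sum_{j\in I}\langle K_j*b,w\rangle
=\sum_{s\geq1}\sum_{j\in I}
\Bigl\langle K_{j,s}*\Bigl(D_{j,s}+Y_{j,s}+Y_{j,s}^*+\sum_{t>s}b_{j+t}\Bigr),w\Bigr\rangle.
\end{equation}

\subsubsection{The terms \texorpdfstring{$D_{j,s}$}{D}}

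By Young's inequality, Lemma~\ref{lem:near} and \eqref{eq:kernels}, their contribution to \eqref{eq:three} is at most
\[
\sum_{s\geq1}\sum_{j}\|K_{j,s}\|_1\|D_{j,s}\|_1
\leq4\|f\|_1\sum_{s\geq1}s\sup_j\|K_{j,s}\|_1\lesssim\|f\|_1.
\]

\subsubsection{The remaining terms}

These all have the same structure. Call a sequence $(X_k)_{k\in\Z}$ \emph{$N$-admissible} if
\begin{equation}\label{eq:adm}
X_k=e_k(f-f_k)u_k,\qquad u_k\leq q_{k-1},\qquad\sum_ke_k\leq N(1-q),
\end{equation}
where $e_k,u_k$ are projections in $\A_k$ and only finitely many $e_k$ are nonzero. Our central estimate is the following.

\begin{lemma}\label{lem:decay}
Let $(L_j)$ have size $B$, let $(X_k)$ be $N$-admissible, and let $s\geq1$ be an integer. Then, for all $w\in L_2(\A)\cap L_8(\A)$,
\[
\Bigl|\Bigl\langle\sum_kL_{k-s}*X_k,w\Bigr\rangle\Bigr|
\lesssim BN\,2^{-s/6}\|f\|_1^{3/4}\|w\|_2^{1/3}\|w\|_8^{2/3}.
\]
The same holds with $X_k^*$ in place of $X_k$.
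\end{lemma}

For our $w$ we have $\|w\|_p\leq\|w\|_1^{1/p}$, so $\|w\|_2^{1/3}\|w\|_8^{2/3}\leq\|w\|_1^{1/4}$. Fix $s$ and take $L_j=K_{j,s}$ for $j\in I$ and $L_j=0$ otherwise, so that $B\lesssim2^{s/12}$.

The sequence $X_k=Y_{k-s,s}$ is $s$-admissible, because $u_k=q_k$ and $e_k=\sum_{k-s<l\leq k}p_l$. By Lemma~\ref{lem:cz}(ii), $(b_k)$ is the sum of the $1$-admissible sequence $p_k(f-f_k)q_{k-1}$ and the adjoint of the $1$-admissible sequence $p_k(f-f_k)q_k$. To these two we apply Lemma~\ref{lem:decay} with $t$ in place of $s$, for each $t>s$. Altogether, the remaining terms of \eqref{eq:three} contribute at most a constant times
\[
\sum_{s\geq1}2^{s/12}\Bigl(s\,2^{-s/6}+\sum_{t>s}2^{-t/6}\Bigr)\|f\|_1^{3/4}\|w\|_1^{1/4}
\lesssim\|f\|_1^{3/4}\|w\|_1^{1/4}.
\]
This proves \eqref{eq:claim}.

\subsubsection{Completion of the estimate for the bad function}

Let $h=\zeta(T_\Omega b)\zeta\in L_2(\A)$ have polar decomposition $h=U|h|$. Put $e=\one_{(1,\infty)}(|h|)$ and $w=Ue$. Then $w=\zeta w\zeta$, $\|w\|_\infty\leq1$ and $\|w\|_1=d_1(h)<\infty$. By \eqref{eq:claim},
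\[
d_1(h)\leq\varphi(e|h|)=\langle T_\Omega b,w\rangle
\lesssim\|f\|_1+\|f\|_1^{3/4}d_1(h)^{1/4}.
\]
Hence $d_1(h)\lesssim\|f\|_1$, and \eqref{eq:goal} follows from \eqref{eq:split}.

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

Applying \eqref{eq:goal} to $4f/t$, we get $d_t(T_\Omega f)\lesssim t^{-1}\|f\|_1$ for all $t>0$ and all $f$ as in \eqref{eq:step}. Now let $f\in\core$. The positive and negative parts of the real and imaginary parts of $f_M=\E_Mf$ have the form \eqref{eq:step}, and their $L_1$ norms are at most $\|f\|_1$. Therefore
\[
d_{2t}(T_\Omega f)\leq d_t(T_\Omega f_M)+t^{-2}\|T_\Omega(f-f_M)\|_2^2
\lesssim t^{-1}\|f\|_1+t^{-2}\|f-f_M\|_2^2.
\]
The last term tends to zero as $M\to\infty$, which gives \eqref{eq:main} on $\core$. Since $\core$ is dense in $L_1(\A)$ and $L_{1,\infty}(\A)$ is complete, the theorem follows.\qed

\section{Proofs of the auxiliary lemmas}\label{sec:lemmas}

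\subsection{Proof of Lemma~\ref{lem:near}}

Put $m=j+s$ and $P=q_j-q_m=\sum_{j<k\leq m}p_k$. The definition of $b_k$ telescopes to
\[
\sum_{j<k\leq m}b_k=PfP+Pfq_m+q_mfP-\sum_{j<k\leq m}p_kf_kp_k.
\]
So the identity holds with
\[
D_{j,s}=PfP-\sum_{j<k\leq m}p_kf_kp_k+Pf_mq_m+q_mf_mP.
\]
Each of the first two terms has $L_1$ norm $\varphi(Pf)$. By H\"older's inequality, \eqref{eq:cuc} and \eqref{eq:mass},
\[
\|Pf_mq_m\|_1\leq\|P\|_2\,\|Pf_m^{1/2}\|_2\,\|f_m^{1/2}q_m\|_\infty
\leq\varphi(P)^{1/2}\varphi(Pf)^{1/2}\leq\varphi(Pf),
\]
and the fourth term is the adjoint of the third. Thus $\|D_{j,s}\|_1\leq4\sum_{j<k\leq j+s}\varphi(p_kf)$. Sum over $j$ and use \eqref{eq:mass}.\qed

\subsection{Proof of Lemma~\ref{lem:decay}}

Since $\langle L*X^*,w\rangle$ is the complex conjugate of $\langle\overline L*X,w^*\rangle$, it suffices to prove the first assertion. We may assume that $B=1$. Put $\eps=2^{-s}$, and let $\kappa\approx\eps^{d-1}$ be the common measure of the caps $\{\theta\in S^{d-1}:|\theta-v|\leq\eps\}$. For $v\in S^{d-1}$ define
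\[
J_k(r\theta)=\kappa^{-1}\one_{\{|\theta-v|\leq\eps\}}L_{k-s}(r\theta),
\qquad F_v=\sum_kJ_k*X_k,
\]
where the dependence of $J_k$ on $v$ is not shown. By Fubini's theorem,
\begin{equation}\label{eq:average}
\Bigl\langle\sum_kL_{k-s}*X_k,w\Bigr\rangle=\int_{S^{d-1}}\langle F_v,w\rangle\dd\sigma(v).
\end{equation}
The direction $v$ is fixed in Steps 1 and 2.

\medskip
\noindent\textit{Step 1. A size estimate.}
Let $A$ be the linear map that sends $v$ to $\eps v$ and is the identity on $v^\perp$. Let $\mathcal P_t(z)=c\,t(t^2+|z|^2)^{-(d+1)/2}$ be the Poisson kernel, and put
\[
h_k(z)=\eps\,\mathcal P_{2^{-k}}(Az).
\]
The function $h_k$ is even and has integral $1$. Since $\mathcal P_t*\mathcal P_{t'}=\mathcal P_{t+t'}\leq2\mathcal P_t$ for $t'\leq t$, and since $\|A\|\leq1$,
\begin{equation}\label{eq:h}
h_k*h_l\leq2h_k\quad(l\geq k),\qquad
h_k(z)\approx h_k(z')\quad(|z-z'|\leq\sqrt d\,2^{-k}).
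\end{equation}
Let $H_k$ be any measurable scalar kernels with $|H_k(x,y)|\lesssim h_k(x-y)$, and set
\[
Z(x)=\sum_k\int_{\R^d}H_k(x,y)X_k(y)\dd y.
\]
The sum is finite, so $Z\in L_2(\A)$ by Young's inequality. We claim that
\begin{equation}\label{eq:size}
|\langle Z,w\rangle|\lesssim N\|f\|_1^{3/4}\|w\|_4,
\qquad w\in L_2(\A)\cap L_4(\A).
\end{equation}

By \eqref{eq:adm}, we may replace $X_k$ in this claim by $e_ka_ku_k$, where either $a_k=f$ for all $k$ or $a_k=f_k$ for all $k$. In both cases $a_k\geq0$ and $\E_ka_k=f_k$. With $w$ evaluated at $x$ and the other factors at $y$,
\[
|\tau(w^*e_ka_ku_k)|
=\bigl|\tau\bigl((a_k^{1/2}u_kw^*e_k)(e_ka_k^{1/2})\bigr)\bigr|
\leq\tau(e_ka_k)^{1/2}\,\tau(e_kwu_ka_ku_kw^*e_k)^{1/2}.
\]
Multiply by $h_k(x-y)$, integrate in $x$ and $y$, and sum over $k$. The Cauchy--Schwarz inequality gives $|\langle Z,w\rangle|\lesssim S_1^{1/2}S_2^{1/2}$, where
\begin{align*}
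S_1&=\sum_k\varphi(e_ka_k)=\sum_k\varphi(e_kf)\leq N\|f\|_1,\\
S_2&=\sum_k\iint h_k(x-y)\,\tau(e_kwu_ka_ku_kw^*e_k)\dd y\dd x.
\end{align*}
The trace in $S_2$ is nonnegative. As $y$ ranges over a cube of $\Q_k$, the projections $e_k,u_k$ are constant, and $h_k(x-y)$ is constant up to a bounded factor by \eqref{eq:h}. So we may replace $a_k$ by its average $f_k$. Since $u_kf_ku_k\leq2^d$ by \eqref{eq:cuc}, we obtain
\[
S_2\lesssim\varphi(ww^*W)\leq\|w\|_4^2\|W\|_2,
\qquad W=\sum_kh_k*e_k.
\]
Finally we expand the square, as in the usual proof of the dual Doob inequality in $L_2$. By positivity, \eqref{eq:h}, \eqref{eq:adm} and \eqref{eq:mass},
\[
\|W\|_2^2\leq2\sum_k\sum_{l\geq k}\varphi\bigl(e_k\,(h_k*h_l*e_l)\bigr)
\leq4\sum_k\varphi\Bigl(e_k\Bigl(h_k*\sum_le_l\Bigr)\Bigr)
\leq4N\sum_k\varphi(e_k)\leq4N^2\|f\|_1.
\]
Hence $S_2\lesssim N\|f\|_1^{1/2}\|w\|_4^2$, and \eqref{eq:size} follows.

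\medskip
\noindent\textit{Step 2. The transport equation.}
Put $\dot J_k=r^{1-d}\partial_r(r^{d-1}J_k)$. At a point $z=r\theta$ of the support of $J_k$ we have $r\approx\eps^{-1}2^{-k}$ and
\[
|Az|\leq r\bigl(|Av|+|\theta-v|\bigr)\leq2\eps r\leq4\cdot2^{-k},
\]
so that $h_k(z)\approx\eps2^{kd}\approx\kappa^{-1}2^{(k-s)d}$. As $(L_j)$ has size $1$, it follows that
\begin{equation}\label{eq:J}
|J_k|\lesssim h_k,\qquad|\dot J_k|\lesssim\eps2^kh_k.
\end{equation}
In particular $F_v$ satisfies \eqref{eq:size}.

Integration by parts along rays shows that $\dv(\theta J_k)=\dot J_k$ in the sense of distributions, where $\theta=z/|z|$. No angular regularity is needed for this. Hence
\begin{equation}\label{eq:radial}
v\cdot\nabla J_k=\dv\bigl((v-\theta)J_k\bigr)+\dot J_k.
\end{equation}
The last term also becomes a divergence once it is convolved with $X_k$. Let $y_0$ be the centre of the cube of $\Q_k$ that contains $y$, and put $y_t=y_0+t(y-y_0)$. Since $\E_kX_k=0$,
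\[
\dot J_k*X_k(x)=\int_{\R^d}\bigl[\dot J_k(x-y)-\dot J_k(x-y_0)\bigr]X_k(y)\dd y.
\]
For each $y$ we have, as distributions in $x$,
\[
\dot J_k(x-y)-\dot J_k(x-y_0)=\dv_x\Bigl[(y_0-y)\int_0^1\dot J_k(x-y_t)\dd t\Bigr].
\]
This is the fundamental theorem of calculus for smooth kernels, and it extends to $L_1$ kernels by approximation. Together with \eqref{eq:radial}, these identities give
\begin{equation}\label{eq:transport}
v\cdot\nabla F_v=\eps\,\dv G_v,\qquad
G_v(x)=\sum_k\int_{\R^d}\Gamma_k(x,y)X_k(y)\dd y,
\end{equation}
with the $\mathbb C^d$-valued kernels
\[
\Gamma_k(x,y)=\frac1\eps\Bigl(v-\frac{x-y}{|x-y|}\Bigr)J_k(x-y)
+\frac{y_0-y}\eps\int_0^1\dot J_k(x-y_t)\dd t.
\]
Here $|v-\theta|\leq\eps$ on the support of $J_k$, and $|y_t-y|\leq\sqrt d\,2^{-k}$ for $0\leq t\leq1$. So \eqref{eq:J} and \eqref{eq:h} yield $|\Gamma_k(x,y)|\lesssim h_k(x-y)$. Thus each component $G_{v,i}$ of $G_v$ belongs to $L_2(\A)$ and satisfies \eqref{eq:size}.

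\medskip
\noindent\textit{Step 3. Averaging over the directions.}
Put $\rho(\xi)=(|\xi|^2+\eps^{-2}(v\cdot\xi)^2)^{1/2}$, and let $R^v_0,\dots,R^v_d$ be the Fourier multipliers with the real symbols
\[
m_0=\frac{v\cdot\xi}{\eps\rho(\xi)},\qquad m_i=\frac{\xi_i}{\rho(\xi)}\quad(1\leq i\leq d).
\]
They are contractions on $L_2(\A)$, and Lemma~\ref{lem:riesz} bounds them on $L_8(\A)$ uniformly in $v$ and $\eps$. On the Fourier side, \eqref{eq:transport} reads $m_0\widehat{F_v}=\sum_{i=1}^dm_i\widehat{G_{v,i}}$. Since $\sum_{i=0}^dm_i^2=1$, Plancherel's theorem gives
\[
\langle F_v,w\rangle=\sum_{i=1}^d\Bigl(\langle F_v,R^v_iR^v_iw\rangle+\langle G_{v,i},R^v_0R^v_iw\rangle\Bigr).
\]
Apply \eqref{eq:size} to each term, and then the inequality $\|\cdot\|_4\leq\|\cdot\|_2^{1/3}\|\cdot\|_8^{2/3}$. We obtain
\begin{equation}\label{eq:onev}
|\langle F_v,w\rangle|\lesssim N\|f\|_1^{3/4}\|w\|_8^{2/3}\sum_{i=1}^d\|R^v_iw\|_2^{1/3}.
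\end{equation}
The measure of $\{v\in S^{d-1}:|v_1|\leq t\}$ is $O(t)$. Hence, for $1\leq i\leq d$ and $\xi\neq0$,
\begin{equation}\label{eq:gain}
\int_{S^{d-1}}m_i(\xi)^2\dd\sigma(v)
\leq\int_{S^{d-1}}\frac{\dd\sigma(v)}{1+\eps^{-2}v_1^2}\lesssim\eps.
\end{equation}
By Plancherel's theorem, $\int\|R^v_iw\|_2^2\dd\sigma(v)\lesssim\eps\|w\|_2^2$, and by H\"older's inequality,
\[
\int_{S^{d-1}}\|R^v_iw\|_2^{1/3}\dd\sigma(v)\lesssim\eps^{1/6}\|w\|_2^{1/3}.
\]
Integrating \eqref{eq:onev} in $v$ and recalling \eqref{eq:average} proves the lemma.\qed

\section{Nonhomogeneous kernels}\label{sec:nonhom}

The same two lemmas give \cite[Theorem~6.1]{CLW}; see also \cite[Theorem~1.1]{HWWX}. Let $K$ be a tempered distribution that agrees with a locally integrable function off the origin and has a bounded Fourier transform. Let $T_K$ be the multiplier $\widehat K$ on $L_2(\A)$. Seeger's conditions \cite{See} involve the quantities
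\begin{gather*}
V(\theta)=\sup_{R>0}\int_R^{2R}|K(r\theta)|r^{d-1}\dd r,\\
\eta(a)=\sup_{0<a\rho\leq R}\int_{S^{d-1}}\int_R^{2R}|K((r-\rho)\theta)-K(r\theta)|r^{d-1}\dd r\dd\sigma(\theta),\qquad a\geq2.
\end{gather*}
With the notation \eqref{eq:COmega}, let $A_K=\|\widehat K\|_\infty+C_{V,1}+\int_2^\infty\eta(a)\dd a/a$.

\begin{theorem}
If $V\in L(\log^+L)(S^{d-1})$ and $A_K<\infty$, then $T_K$ has a unique bounded linear extension from $L_1(\A)$ to $L_{1,\infty}(\A)$, and $\|T_Kf\|_{1,\infty}\lesssim A_K\|f\|_1$.
\end{theorem}

\begin{proof}
Assume that $A_K=1$, and put $K_j(x)=\beta(2^j|x|)K(x)$. Lemma~\ref{lem:cz}(iii) uses only the support of $K_j$, and $L_2$ boundedness is now a hypothesis. To repeat Section~\ref{sec:main}, we need a decomposition \eqref{eq:kernels} and the reduction of \eqref{eq:claim} to finite sums over $j$.

For the first, we mollify along rays as in \cite{See}, and let the parameter $t$ run over $1,2,4,\dots$ as in \cite{CLW,HWWX}. Take $\delta=1/36$ and $0\leq\psi\in C_c^\infty((0,1/8))$ with $\int\psi=1$. Set
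\[
L_j^t(r\theta)=\one_{\{V(\theta)\leq2^{\delta t}\}}\,\beta(2^jr)
\int K((r-\rho)\theta)\,2^{j+\delta t}\psi(2^{j+\delta t}\rho)\dd\rho.
\]
The integral of $|K(r\theta)|$ over $2^{-j-2}\leq r\leq2^{-j+1}$ is $O(2^{j(d-1)}V(\theta))$. Letting the derivative fall on $\beta$ and $\psi$, we see that $(L_j^t)_j$ has size $\lesssim2^{3\delta t}=2^{t/12}$. The definitions of $V$ and $\eta$ give $\|K_j\|_1\lesssim1$ and
\[
\|K_j-L_j^t\|_1\lesssim\gamma_t:=\int_{\{V>2^{\delta t}\}}V\dd\sigma+\eta(2^{\delta t+2}).
\]
Since $\eta$ is nonincreasing and $t$ runs over powers of two,
\[
\sum_tt\,\gamma_t\lesssim\int_{S^{d-1}}V\log^+V\dd\sigma+\int_2^\infty\eta(a)\frac{\dd a}a\leq1.
\]
So \eqref{eq:kernels} holds, with convergence in $L_1$, if we take $K_{j,1}=L_j^1$, $K_{j,t}=L_j^t-L_j^{t/2}$ for $t=2,4,\dots$, and $K_{j,s}=0$ for all other $s$.

For the second, we may assume in \eqref{eq:claim} that $w$ has compact support, by approximation in $L_2(\A)$. The partition of unity splits $K-\sum_{|j|\leq n}K_j$ into two distributions, supported in $\{|x|\leq2^{-n}\}$ and $\{|x|\geq2^n\}$. Both have bounded Fourier transforms. For large $n$, the outer one does not contribute to $\langle T_Kb,w\rangle$, because $b$ and $w$ have compact support. If $n\geq M$, the convolution of the inner one with $b_k\one_Q$, where $Q\in\Q_k$ and $k\leq M$, is supported in $5Q$ and has the form $\pi_Qh+h'\pi_Q$. Its pairing with $w=\zeta w\zeta$ is therefore zero. Thus $\langle T_Kb,w\rangle=\sum_{|j|\leq n}\langle K_j*b,w\rangle$ for large $n$, and Section~\ref{sec:main} applies unchanged.
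\end{proof}

\end{document}
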